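\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ruz}{R\r{u}\v{z}i\v{c}ka}

\begin{document}
\title{A short existence proof for regular solutions of the stationary Navier-Stokes equations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the stationary Navier-Stokes equations on $\bR^n$, with a bounded and compactly supported force, have a regular solution decaying at the Stokes rate. The result is due to Li and Yang for $5\le n\le 15$, and to Wang and Yang for $n\ge 16$. The present proof covers all $n\ge5$ at once and uses no local regularity criterion. The a-priori bound comes from two pointwise inequalities between the Riesz potentials of $|u|^2$ and of the total head pressure.
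\end{abstract}

\section{Introduction and main results}

A steady flow of an incompressible fluid of unit viscosity, with velocity $u$, pressure $p$ and external force $f$, is governed by the system
\begin{equation}\label{NS}
\left\{
\begin{aligned}
-\Delta u+(u\cdot\nabla)u+\nabla p&=f\\
\dv u&=0
\end{aligned}
\right.
\quad\mbox{in }\bR^n.
\end{equation}
A solution is called regular when $(u,p)\in W^{2,s}_{loc}\times W^{1,s}_{loc}$ for every finite $s$.

Up to dimension four, finite energy implies regularity; the borderline case is a theorem of Gerhardt \cite{Ger}. For $n\ge5$ the energy is super-critical. Struwe \cite{S} constructed regular solutions on $\bR^5$ and on the five dimensional torus. Frehse and \Ruz{} treated the torus for $5\le n\le15$ in \cite{FR3,FR4}, and interior regularity for the Dirichlet problem for $n=5,6$ in \cite{FR0,FR1,FR2}; see also \cite[Chapter 7]{BF}. On $\bR^n$, the following theorem was obtained by Li and Yang \cite{LY} for $5\le n\le15$, and recently by Wang and Yang \cite{WY} for $n\ge16$. The purpose of this paper is to give a simpler proof of it.

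\begin{theorem}\label{main}
Let $n\ge5$, $R_0\ge1$, $\Lambda>0$, and suppose that
\begin{equation}\label{force}
\supp f\subset B_{R_0},\qquad \|f\|_{L^\infty(\bR^n)}\le\Lambda .
\end{equation}
Then \eqref{NS} has a regular solution $(u,p)$ with
\begin{equation}\label{decay}
|u(x)|\le\frac{C}{(1+|x|)^{n-2}},\qquad |\nabla u(x)|+|p(x)|\le\frac{C}{(1+|x|)^{n-1}},\qquad x\in\bR^n,
\end{equation}
for a constant $C=C(n,R_0,\Lambda)$.
\end{theorem}

\begin{remark}
In \cite{LY} the constant is expressed through the diameter of $\supp f$. This is the same statement once the origin is placed in $\supp f$. Some such normalization is necessary: if one constant served for all translates of $f$, there would be solutions with force $f$ for which $(u,p)\to0$ locally uniformly, and then $f=0$.
\end{remark}

The proofs in \cite{LY} and \cite{WY} have three stages. The first is a bound for the positive part of the total head pressure $\theta=p+|u|^2/2$. In \cite{LY} it uses an $L^q$ estimate for $u$ which requires $n\le15$. In \cite{WY} it uses a Morrey estimate for $u$, a BMO estimate for a flux, a comparison solution and a level set iteration; this method is adapted to self-similar solutions in \cite{GLWX}. The second stage is a bound for $u$ and $\nabla u$. Both papers take it from the local criterion \cite[Proposition 2.3]{LY}, which rests on the Morrey decay of $\nabla u$ proved in \cite{FR1}, followed by either the $\varepsilon$-regularity theorem of Tian and Xin \cite{TX} or a bootstrap in Sobolev-Morrey spaces. The third stage is uniform decay, obtained by applying local regularity theory again on large distant balls and iterating Stokes estimates.

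Here each stage ends in a single absorption, and none of this local theory is needed. For $g\ge0$ and $0<\alpha<n$, write
$$I_\alpha g(y):=\int_{\bR^n}\frac{g(x)}{|x-y|^{n-\alpha}}\,dx .$$
The equation for the pressure gives
\begin{equation}\label{A}
\alpha I_\alpha|\theta|+\Big(\frac\alpha2-1\Big)I_\alpha|u|^2\le C\big(1+\|\theta_+\|_{L^n}\big),\qquad \frac32\le\alpha\le\frac52 ,
\end{equation}
where $\theta_+=\max\{\theta,0\}$. We use this three times. With $\alpha=5/2$, it closes an estimate for $\|\theta_+\|_{L^n}$. With $\alpha=2$, it then shows that $|\theta|$ has a bounded Newtonian potential, which turns the energy identity into
\begin{equation}\label{B}
I_\alpha|u|^2\le C_1\big(I_\alpha|\theta|+1\big),\qquad \frac32\le\alpha\le2 .
\end{equation}
For $\alpha$ slightly below $2$, the coefficient of $I_\alpha|u|^2$ in \eqref{A} is negative but small, and \eqref{B} absorbs this term. The resulting bound on $I_\alpha|u|^2$ is sub-critical, and a bound on $\|u\|_{L^\infty}$ follows from it directly.

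Most ingredients are known. The elliptic equation for $\theta$ was exploited by Gilbarg and Weinberger \cite{GW}. Testing it with a power of $\theta_+$, the identity behind \eqref{A}, and the idea of gaining a small power by combining that identity with a weighted energy estimate all come from the work of Frehse and \Ruz{} \cite{FR0,FR1,FR4}; see also \cite{S}. That the pressure identity makes the source $f\cdot u$ sublinear in $\theta_+$ in every dimension is the discovery of \cite{WY}, where the Newtonian potential of $\theta_+$ is the central quantity. The fixed point argument in a weighted space, and a logarithmic estimate for the tail of the energy, are from \cite{LY}. Our contribution is the short route through them: the classical Hardy type inequality of Lemma \ref{hardy} handles both $f\cdot u$ and the cubic term in the energy identity, moving $\alpha$ past $2$ replaces the local regularity theory, and the decay is read off from the integral equation.

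To set up the proof, let $\omega_n=|B_1|$ and recall the Stokes kernels
$$U_{ij}(x)=\frac1{2n\omega_n}\left[\frac{\delta_{ij}}{(n-2)|x|^{n-2}}+\frac{x_ix_j}{|x|^n}\right],\qquad P_j(x)=\frac{x_j}{n\omega_n|x|^n}.$$
We use the following facts from the linear theory; see \cite[Section IV.2]{Ga}. If a vector field $g$ lies in $L^q(\bR^n)$ for all $1\le q<\infty$, then $(U*g,P*g)$ solves the Stokes equations with force $g$, and
\begin{gather}
|U*g|\le C(n)I_2|g|,\qquad |\nabla (U*g)|+|P*g|\le C(n)I_1|g|,\label{kernel}\\
\|\nabla^2(U*g)\|_{L^q}+\|\nabla(P*g)\|_{L^q}\le C(n,q)\|g\|_{L^q},\qquad 1<q<\infty.\label{CZ}
\end{gather}
Beyond the Calder\'on-Zygmund estimate \eqref{CZ}, we need only the Sobolev embeddings, Hardy's inequality and the Leray-Schauder theorem.

Put $\br{x}=1+|x|$, and let $X$ be the Banach space of continuous vector fields on $\bR^n$ with
$$\|u\|_X:=\sup_{x\in\bR^n}\br{x}^{n-2}|u(x)|<\infty .$$
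With summation over repeated indices, we look for $u\in X$ such that
\begin{equation}\label{IE}
u=U*f-Q(u),\qquad Q(u):=\partial_k\big(U*(u_ku)\big).
\end{equation}
Since $2(n-2)>n$, we have $u_ku\in L^1\cap L^\infty$, so $Q(u)$ is well defined. Theorem \ref{main} will follow from this a-priori estimate.

\begin{theorem}\label{apriori}
Let $n\ge5$, and let $f$ satisfy \eqref{force}. Then every solution $u\in X$ of \eqref{IE} satisfies $\|u\|_X\le C(n,R_0,\Lambda)$.
\end{theorem}

Section 2 contains \eqref{A} and the estimate of the head pressure. In Section 3 we prove \eqref{B} and Theorem \ref{apriori}. The fixed point argument is in Section 4.

\section{Preliminary a-priori estimates}

Integrals and norms are over $\bR^n$ unless a domain is shown, and $2^*=2n/(n-2)$. We begin with two standard facts about potentials.

\begin{lemma}\label{calculus}
Let $0<\alpha<n$. With constants depending only on $n$ and the exponents,
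\begin{align}
\|I_\alpha g\|_{L^\infty}&\le C\big(\|g\|_{L^q}+\|g\|_{L^r}\big)&&\mbox{if }1\le q<n/\alpha<r\le\infty,\label{holder}\\
I_\alpha\big(\br{\cdot}^{-\beta}\big)(y)&\le C\br{y}^{\alpha-\min\{\beta,n\}}&&\mbox{if }\beta>\alpha,\ \beta\ne n.\label{power}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{holder}, apply H\"older's inequality inside and outside $B_1(y)$. In \eqref{power}, each of the regions $|x-y|<\br{y}/2$ and $|x|>2\br{y}$ contributes at most $C\br{y}^{\alpha-\beta}$. The rest contributes at most $C\br{y}^{\alpha-n}\int_{|x|\le2\br{y}}\br{x}^{-\beta}dx$.
\end{proof}

\begin{lemma}\label{hardy}
If $0\le\mu\in L^\infty(\bR^n)$ and $I_2\mu\le K$ on $\bR^n$, then
$$\int\mu\,\phi^2\le C(n)K\int|\nabla\phi|^2\qquad\mbox{for all }\phi\in H^1(\bR^n).$$
\end{lemma}

\begin{proof}
We may assume that $\phi\in C_c^\infty$, and then that $\mu$ is nonzero with compact support. The function $V=I_2\mu$ is $C^1$, with $0<V\le K$ and $-\Delta V=c_n\mu$, where $c_n=n(n-2)\omega_n$. By Picone's identity,
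\[
\frac{c_n}K\int\mu\,\phi^2\le\int\nabla V\cdot\nabla\frac{\phi^2}{V}=\int|\nabla\phi|^2-\int\Big|\nabla\phi-\frac\phi V\nabla V\Big|^2\le\int|\nabla\phi|^2. \qedhere
\]
\end{proof}

From here to the end of Section 3, $n\ge5$, $f$ satisfies \eqref{force}, and $u\in X$ solves \eqref{IE}. The letter $C$ stands for constants depending only on $n$, $R_0$ and $\Lambda$. Constants which depend in addition on an upper bound for $\|u\|_X$ are written $C'$.

\begin{lemma}\label{base}
There is a function $p$ such that $(u,p)\in H^2\times H^1$ is a regular solution of \eqref{NS}, and
\begin{equation}\label{qual}
|\nabla u(x)|+|p(x)|\le C'\br{x}^{1-n}.
\end{equation}
With $\theta=p+|u|^2/2$, every bounded Lipschitz function $\eta$ satisfies
\begin{equation}\label{local_energy}
\int|\nabla(\eta u)|^2=\int|u|^2|\nabla\eta|^2+2\int\theta\,\eta u\cdot\nabla\eta+\int\eta^2f\cdot u .
\end{equation}
Moreover,
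\begin{equation}\label{energy}
\|u\|_{L^{2^*}}\le C(n)\|f\|_{L^{\frac{2n}{n+2}}},\qquad \int|f||u|+\|\theta\|_{L^{\frac n{n-2}}}\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kernel} and \eqref{power},
\begin{equation}\label{linear}
|U*f|\le C\br{x}^{2-n},\qquad|\nabla(U*f)|+|P*f|\le C\br{x}^{1-n}.
\end{equation}
So \eqref{IE} and \eqref{CZ} show that $\dv u=0$ and $\nabla u\in L^q$ for $2\le q<\infty$. As $u\in L^2\cap L^\infty$, the field $g:=f-\partial_k(u_ku)=f-(u\cdot\nabla)u$ lies in $L^q$ for $1\le q<\infty$, and $u=U*g$. Set $p:=P*g$. Then $(u,p)$ solves \eqref{NS}, with $\nabla^2u,\nabla p\in L^q$ for $1<q<\infty$, and
$$|\nabla u|+|p|\le CI_1|g|,\qquad |g|\le|f|+C'\br{x}^{2-n}|\nabla u| .$$
By \eqref{holder}, $|\nabla u|\le C'$. Three successive applications of \eqref{power}, with $\alpha=1$ and $\beta=n-2$, $n-1$, $2n-4$, now give \eqref{qual}. In particular $p\in L^2$.

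The scalar product of the first equation in \eqref{NS} with $u$ is
\begin{equation}\label{dot}
-u\cdot\Delta u+u\cdot\nabla\theta=f\cdot u .
\end{equation}
Here $u\in H^2$ and $\theta\in H^1$, so multiplication by $\eta^2$ and integration by parts give \eqref{local_energy}. The case $\eta=1$ and the Sobolev inequality give the bound on $\|u\|_{L^{2^*}}$, and hence on $\int|f||u|$. Finally $p=P*f-\partial_k(P*(u_ku))$, so that $\|p\|_{L^{n/(n-2)}}\le C+C\|u\|_{L^{2^*}}^2$ by \eqref{linear} and \eqref{CZ}.
\end{proof}

Note that
\begin{equation}\label{finite}
|u|^2+|p|+|\theta|\le C'\br{x}^{1-n}.
\end{equation}
Thus $\Theta:=1+\|\theta_+\|_{L^n}$ is finite, and so are $I_\alpha|u|^2$ and $I_\alpha|\theta|$ for $0<\alpha<n-1$. This justifies the absorptions below. The goal of this section is the next estimate.

\begin{proposition}\label{head}
We have $\Theta\le C$, and $I_2|\theta|+I_2(|f||u|)\le C$ on $\bR^n$.
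\end{proposition}

Its proof starts from \eqref{A}.

\begin{lemma}\label{pressure}
Inequality \eqref{A} holds at every point of $\bR^n$, with $C$ independent of $\alpha\in[3/2,5/2]$.
\end{lemma}

\begin{proof}
Test \eqref{NS} with $\nabla\varphi$, where $\varphi\in C_c^\infty$. The viscous term vanishes because $\dv u=0$, and we get
\begin{equation}\label{divdiv}
\int\big(u_iu_j\partial_{ij}\varphi+p\Delta\varphi\big)=-\int f\cdot\nabla\varphi .
\end{equation}
Since $u$, $p$ and $f$ are bounded, this extends to compactly supported $\varphi\in W^{2,1}$. Fix $y$, write $r=|x-y|$ and $e=(x-y)/r$, and let $\varphi=r^{\alpha+2-n}/(\alpha+2-n)$. Then $\varphi\in W^{2,1}_{loc}$, and
$$\nabla\varphi=r^{\alpha+1-n}e,\qquad\partial_{ij}\varphi=r^{\alpha-n}\big(\delta_{ij}-(n-\alpha)e_ie_j\big),\qquad\Delta\varphi=\alpha r^{\alpha-n}.$$
This $\varphi$ is also admissible: by \eqref{finite}, cutting it off on $B_{2R}\setminus B_R$ produces an error $O(R^{\alpha+1-n})$, which tends to zero. Substituting $p=\theta-|u|^2/2$ in \eqref{divdiv}, we find
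$$\int\Big[-\alpha\theta+\Big(\frac\alpha2-1\Big)|u|^2+(n-\alpha)(u\cdot e)^2\Big]r^{\alpha-n}=\int(f\cdot e)\,r^{\alpha+1-n}.$$
Discard the term with $(u\cdot e)^2$ and write $-\theta=|\theta|-2\theta_+$. At the point $y$ this gives
$$\alpha I_\alpha|\theta|+\Big(\frac\alpha2-1\Big)I_\alpha|u|^2\le2\alpha I_\alpha\theta_++I_{\alpha+1}|f| .$$
Since $n/(n-2)<n/\alpha<n$, we have $I_\alpha\theta_+\le C\Theta$ by \eqref{holder} and \eqref{energy}. Also $I_{\alpha+1}|f|\le C$ by \eqref{holder}. These bounds are uniform in $\alpha$, because $r^\alpha\le r^{3/2}+r^{5/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{head}]
The Cauchy-Schwarz inequality and \eqref{A} with $\alpha=5/2$ give
\begin{equation}\label{source}
I_2(|f||u|)\le\big(I_{3/2}|f|^2\big)^{1/2}\big(I_{5/2}|u|^2\big)^{1/2}\le C\Theta^{1/2}.
\end{equation}
The divergence of \eqref{NS} is $-\Delta p=\partial_iu_j\partial_ju_i-\dv f$. Adding \eqref{dot}, we obtain
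$$-\Delta\theta+u\cdot\nabla\theta=f\cdot u-\dv f-\big(|\nabla u|^2-\partial_iu_j\partial_ju_i\big),$$
where the expression in parentheses is nonnegative. Every term belongs to $H^{-1}$, so we may test with $\theta_+^{n-3}\in H^1$. The drift term integrates to zero, and therefore
$$(n-3)\int\theta_+^{n-4}|\nabla\theta_+|^2\le\int|f||u|\,\theta_+^{n-3}+(n-3)\int|f|\,\theta_+^{n-4}|\nabla\theta_+| .$$
Let $w=\theta_+^{(n-2)/2}\in H^1$. By Young's and H\"older's inequalities,
\begin{equation}\label{w}
\int|\nabla w|^2\le C\int|f||u|\,\theta_+^{n-3}+C\int|f|^2\theta_+^{n-4}\le C\int|f||u|\,\theta_+^{n-3}+C\Theta^{n-4}.
\end{equation}
For every $\lambda>0$ we have $\theta_+^{n-3}\le\lambda^{-1}w^2+\lambda^{n-3}$. Hence Lemma \ref{hardy}, \eqref{source} and \eqref{energy} yield
$$\int|f||u|\,\theta_+^{n-3}\le\frac{C\Theta^{1/2}}\lambda\int|\nabla w|^2+C\lambda^{n-3}.$$
Take for $\lambda$ a large constant multiple of $\Theta^{1/2}$, so that the gradient term is absorbed in \eqref{w}. By the Sobolev inequality,
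$$(\Theta-1)^{n-2}=\|w\|_{L^{2^*}}^2\le C\int|\nabla w|^2\le C\Theta^{\frac{n-3}2}+C\Theta^{n-4}.$$
Both exponents on the right are less than $n-2$, so $\Theta\le C$. The remaining assertions follow from \eqref{A} with $\alpha=2$ and from \eqref{source}.
\end{proof}

\section{Proof of Theorem \ref{apriori}}

By Proposition \ref{head}, Lemma \ref{hardy} applies with $\mu=|\theta|$ and $K=C$. Using it on the components of $\eta u$, we estimate the cubic term in \eqref{local_energy}:
\begin{align*}
2\int|\theta||\eta u||\nabla\eta|&\le2\Big(\int|\theta||\eta u|^2\Big)^{1/2}\Big(\int|\theta||\nabla\eta|^2\Big)^{1/2}\\
&\le\frac1n\int|\nabla(\eta u)|^2+C\int|\theta||\nabla\eta|^2 .
\end{align*}
Consequently, for every bounded Lipschitz function $\eta$,
\begin{equation}\label{cacc}
\Big(1-\frac1n\Big)\int|\nabla(\eta u)|^2\le\int\big(|u|^2+C|\theta|\big)|\nabla\eta|^2+\int\eta^2|f||u| .
\end{equation}
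We make two choices of $\eta$. A power gives boundedness, and a logarithm gives decay.

\begin{lemma}\label{bounded}
We have $\|u\|_{L^\infty}\le C$.
\end{lemma}

\begin{proof}
We first prove \eqref{B}. Fix $y\in\bR^n$ and $\alpha\in[3/2,2]$. With $r=|x-y|$, take $\eta=\min\{k,r^{-(n-2-\alpha)/2}\}$ in \eqref{cacc}. Then
$$|\nabla\eta|^2\le\frac{(n-3)^2}4\,r^{\alpha-n},\qquad\eta^2\le1+r^{2-n}.$$
In particular $\int\eta^2|f||u|\le C$, by \eqref{energy} and Proposition \ref{head}. On the left of \eqref{cacc} we use Hardy's inequality
$$\int|\nabla(\eta u)|^2\ge\frac{(n-2)^2}4\int\frac{\eta^2|u|^2}{r^2}.$$
Letting $k\to\infty$, we arrive at
$$\left[\Big(1-\frac1n\Big)\frac{(n-2)^2}4-\frac{(n-3)^2}4\right]I_\alpha|u|^2(y)\le CI_\alpha|\theta|(y)+C .$$
The bracket is positive, since $1-\frac1n>\frac{n-3}{n-2}>\big(\frac{n-3}{n-2}\big)^2$. This proves \eqref{B} with a constant $C_1=C_1(n,R_0,\Lambda)$ which is independent of $\alpha$ and $y$. We may assume $C_1\ge4$.

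Now fix $\alpha:=2-2/C_1\in[3/2,2)$, so that $1-\alpha/2=1/C_1$. By \eqref{A}, Proposition \ref{head} and \eqref{B},
$$\frac32\,I_\alpha|\theta|\le\frac1{C_1}I_\alpha|u|^2+C\le I_\alpha|\theta|+C .$$
Thus $I_\alpha|\theta|\le C$, and then $I_\alpha|u|^2\le C$ on $\bR^n$ by \eqref{B}.

Let $M=\|u\|_{L^\infty}$, and suppose $M>0$. By \eqref{IE}, \eqref{kernel} and \eqref{linear},
\begin{equation}\label{pointwise}
|u(y)|\le C\br{y}^{2-n}+CI_1|u|^2(y).
\end{equation}
Splitting the last integral at $|x-y|=\rho$, we get
$$M\le C+CM^2\rho+C\rho^{1-\alpha}\big\|I_\alpha|u|^2\big\|_{L^\infty}\qquad\mbox{for all }\rho>0.$$
The choice $\rho=M^{-2/\alpha}$ gives $M\le C+CM^{2-2/\alpha}$. Since $\alpha<2$, the exponent is less than $1$, and it depends only on $n$, $R_0$ and $\Lambda$. Hence $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
For $R>R_0$, let $L=\log(R/R_0)$, and take in \eqref{cacc}
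$$\eta=\min\Big\{1,\ \frac1L\Big(\log\frac{|x|}{R_0}\Big)_+\Big\}.$$
This function vanishes on $\supp f$, equals $1$ outside $B_R$, and satisfies $\int|\nabla\eta|^n=n\omega_nL^{1-n}$. By the Sobolev and H\"older inequalities and \eqref{energy},
$$\|u\|_{L^{2^*}(\bR^n\setminus B_R)}^2\le C\big\||u|^2+|\theta|\big\|_{L^{\frac n{n-2}}}\|\nabla\eta\|_{L^n}^2\le CL^{-\frac{2(n-1)}n}.$$
By Lemma \ref{bounded}, we also have $|u|^{2n}\le C|u|^{2^*}$. Since $2^*<n<2n$, estimate \eqref{holder} now shows that
\begin{equation}\label{tail}
\big\|I_1\big(|u|\chi_{\bR^n\setminus B_R}\big)\big\|_{L^\infty}\le\varepsilon(R),
\end{equation}
where the function $\varepsilon$ depends only on $n,R_0,\Lambda$, and $\varepsilon(R)\to0$ as $R\to\infty$.

Next, observe that
$$\frac{\br{y}^{n-2}}{|x-y|^{n-1}}\le C\br{x}^{n-2}\Big(\frac1{|x-y|^{n-1}}+\frac1{|x|^{n-1}}\Big).$$
This is clear if $\br{y}\le2\br{x}$. Otherwise $|x-y|\ge\br{y}/2$, and the left side is at most $C\br{y}^{-1}\le C\br{x}^{-1}$. Multiplying \eqref{pointwise} by $\br{y}^{n-2}$, we therefore obtain
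$$\br{y}^{n-2}|u(y)|\le C+CI_1h(y)+CI_1h(0),\qquad h(x):=\br{x}^{n-2}|u(x)|^2 .$$
In $B_R$ we have $h\le CR^{n-2}$ by Lemma \ref{bounded}, and outside $B_R$ we use $h\le\|u\|_X|u|$. Since $I_1\chi_{B_R}\le CR$, it follows from \eqref{tail} that
$$\|u\|_X\le CR^{n-1}+C\varepsilon(R)\|u\|_X .$$
Choosing $R=R(n,R_0,\Lambda)$ with $C\varepsilon(R)\le1/2$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the Leray-Schauder theorem in the following form \cite[Theorem 11.6]{GT}. Let $F:[0,2]\times X\to X$ be continuous and map bounded sets to precompact sets, and let $F(0,\cdot)=0$. If the solutions of $v=F(t,v)$, $0\le t\le2$, form a bounded set, then $F(2,\cdot)$ has a fixed point.

\begin{lemma}\label{compact}
The map $Q:X\to X$ is continuous and takes bounded sets to precompact sets.
\end{lemma}

\begin{proof}
For $v,w\in X$, estimates \eqref{kernel} and \eqref{power}, with $\beta=2n-4>n$, give
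$$|Q(v)-Q(w)|\le C\big(\|v\|_X+\|w\|_X\big)\|v-w\|_X\,\br{x}^{1-n}.$$
By \eqref{CZ}, $\|\nabla Q(v)\|_{L^{2n}}\le C\|v\|_X^2$, which bounds the $C^{0,1/2}$ seminorm of $Q(v)$. So $Q$ maps $X$ continuously into itself. The image of a bounded set is equicontinuous and is dominated by a multiple of $\br{x}^{1-n}=o(\br{x}^{2-n})$. By the Arzel\`a-Ascoli theorem it is precompact in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{linear}, $U*f\in X$. Define
$$F(t,v):=(t-1)_+\,U*f-\min\{t,1\}\,Q(v),\qquad 0\le t\le2 .$$
Then $F(0,\cdot)=0$, and Lemma \ref{compact} gives the required continuity and compactness. Suppose that $v=F(t,v)$. If $0<t\le1$, then $tv$ solves \eqref{IE} with zero force, so $v=0$ by \eqref{energy}. If $1\le t\le2$, then $v$ solves \eqref{IE} with the force $(t-1)f$, which satisfies \eqref{force}, so $\|v\|_X\le C(n,R_0,\Lambda)$ by Theorem \ref{apriori}.

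Hence \eqref{IE} has a solution $u\in X$, and $\|u\|_X\le C(n,R_0,\Lambda)$. This is the first estimate in \eqref{decay}. Lemma \ref{base} provides a pressure $p$ for which $(u,p)$ is a regular solution of \eqref{NS}. The constant $C'$ in \eqref{qual} now depends only on $n$, $R_0$ and $\Lambda$, which gives the second estimate in \eqref{decay}.
\end{proof}

\end{document}
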